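# T-Duality and Flavor Polynomials in Little String Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The flavor rank of a 6D heterotic little string theory has been proposed as a T-duality invariant. We refine it to a polynomial of degree 24, given by one explicit factor for each node of the quiver. The order of its zero at $t=1$ gives the flavor rank, including the Abelian factors that survive ABJ anomalies. For F-theory models that realize all mass parameters, we derive its invariance by identifying it with the characteristic polynomial of a K3 monodromy. For $\mathrm{Spin}(32)/\mathbb Z_2$ holonomies with even multiplicities, it follows that the flavor rank is conserved separately for each dimension of irreducible constituent. The polynomial also makes the conservation of freezing fluxes precise, and shows that infinite families of $E_8\times E_8$ theories have no Blum–Intriligator dual.

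## 1 Introduction

Little string theories (LSTs) are six-dimensional theories without gravity that retain a string scale and exhibit T-duality. In F-theory, T-dual LSTs correspond to different elliptic fibrations of one Calabi–Yau threefold [1–3]. Since such fibrations are hard to find, one wants invariants that can be read off from the 6D quiver.

Besides the Coulomb branch dimension and the 2-group structure constants $\kappa_R,\kappa_P$ [4], Ahmed, Oehlmann and Ruehle proposed the flavor rank [5]. They matched it in many dual pairs, counting Abelian factors with the ABJ prescription of [6]. They also proposed that the M-theory fluxes which freeze flavor algebras to non-simply laced ones are conserved. The same four invariants underlie the recent classification of candidate duals in [7].

In this paper we replace the flavor rank by a *flavor polynomial* $P(t)$, a product over the nodes of the quiver. Within the setting of Section 2 we show the following.

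1. T-dual LSTs have the same $P(t)$.
2. Unless $P=(t-1)^{24}$, which occurs for A-type singularities,
$$\mathrm{rk}(G_F)=\mathrm{ord}_{t=1}P-4. \tag{1.1}$$
3. For the $\mathrm{Spin}(32)/\mathbb Z_2$ quivers of Blum and Intriligator [8], $P$ has a closed form in terms of the holonomy. It is strictly finer than the flavor rank, and is not determined by the four known invariants.
4. Each freezing flux on an $\mathfrak e_8$ singularity contributes a definite factor to $P$. Fluxes with denominator 3 or 4 exclude every Blum–Intriligator dual.

The description of heterotic five-branes by K3 degenerations and their monodromies is not new [3,9,10]. Our main tool, A'Campo's formula [11,12], has been applied to K3 degenerations in [13]. What we add is the evaluation of the monodromy polynomial from 6D field theory data, and its consequences for T-duality.

Section 2 fixes the class of models and the notion of T-duality. Section 3 derives the product formula and (1.1). Section 4 treats holonomies and freezing fluxes, and Section 5 an exotic dual pair. We conclude in Section 6. Appendix A tests the polynomial on the dualities of [5].

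## 2 Review of Little String Theories and F-theory

### 2.1 Quivers and K3 fibrations

The base $B$ of a heterotic LST is a $\mathbb P^1$ fibration $u:B\to D$ over a small disc. Its central fiber $B_0=\sum_I l_IC_I$ is a tree of rational curves with $C_I^2=-n_I$, and $l_I$ is the LST charge vector. We write $\nu_I$ for the number of neighbors of $C_I$.

Over $B$ we have a Weierstrass model without $(4,6)$ points. For $u\neq0$ its resolved fibers form a smooth family of K3 surfaces $S_u$. We denote the monodromy around $u=0$ by $M$.

Let $\delta_I$ be the vanishing order of the discriminant on $C_I$. The remaining part of the discriminant, which we call residual, meets $C_I$ with total multiplicity
$$\rho_I=12(2-n_I)+n_I\delta_I-\sum_{J\sim I}\delta_J . \tag{2.1}$$
We call these intersections *special points*. A curve is *multiplicative* if its Kodaira type is $I_n$ with $n\geq0$, and *additive* otherwise.

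### 2.2 Standard models

A geometry need not display the whole flavor symmetry [14], so we must specify which models we use. We call a model *standard* if it satisfies three conditions.

**Kodaira types.** The algebras $\mathfrak{su}_n$ and $\mathfrak{sp}_k$ have types $I_n$ and $I_{2k}$. Here an empty $(-2)$-curve counts as $\mathfrak{su}_1$ and an empty $(-1)$-curve as $\mathfrak{sp}_0$. The algebras $\mathfrak{so}_{2k-1}$ and $\mathfrak{so}_{2k}$ have type $I^*_{k-4}$, and the exceptional algebras have their usual types. There are four exceptions:

- $\mathfrak{sp}_k$ has type $I_{2k+1}$ if it has two neighbors that both act in odd-dimensional vector representations, including the $\mathbf 7$ of $\mathfrak g_2$.
- $\mathfrak{su}_3$ on a $(-3)$-curve has type $IV$.
- $\mathfrak{su}_2$ on a $(-2)$-curve next to $\mathfrak g_2$ or $\mathfrak{so}_7$ has type $III$. If its other neighbor is an empty $(-2)$-curve, the two instead have types $IV$ and $II$.
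- The empty curve between $\mathfrak f_4$ and $\mathfrak g_2$ has type $II$.

**Position of special points.** No special point lies at an intersection $C_I\cap C_J$, or on a curve of type $II$, $III$, $IV$ or $II^*$.

**Form of special points.** Take local coordinates with $C_I=\{z=0\}$ and $w$ along $C_I$. We display leading terms and suppress generic coefficients. On an additive curve the allowed points are those of Table 1. On a multiplicative curve they are:

- (a) a transverse residual component, whose fiber components are not permuted around $C_I$;
- (b) an O7 point $y^2=x^3+wx^2+z^kx$ on a curve of type $I_{2k}$;
- (c) a simple zero of $a_1$ in the Tate form of $\mathfrak{su}_n$, $n\ge3$.

| Fiber | Point | $y^2-x^3$ | $R_x(t)$ |
|---|---|---|---|
| $I_n^*$ | branch point | $zx^2+z^{n+3}w$ | $t+1$ |
| $I_n^*$ | vector, $\mathbf 7$ or $\mathbf 8$ | $zx^2+z^{n+3}(w^2+z)$ | $t^2-1$ |
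| $I_1^*$ | $\mathbf{16}$ | $zwx^2+z^4$ | $(t-1)(t+1)^2$ |
| $I_2^*$ | $\frac12\mathbf{32}$ | $zwx^2+z^3x$ | $(t+1)^2$ |
| $I_2^*$ | $\mathbf{32}$ | $zw^2x^2+z^3x$ | $(t+1)^2(t^2-1)$ |
| $IV^*$ | branch point | $z^3x+z^4w$ | $\Phi_3$ |
| $IV^*$ | $\mathbf{26}$ or $\mathbf{27}$ | $z^3x+z^4w^2$ | $\Phi_3\,(t^2-1)$ |
| $III^*$ | $\frac12\mathbf{56}$ | $z^3wx+z^5$ | $\Phi_4\,(t+1)$ |
| $III^*$ | $\mathbf{56}$ | $z^3w^2x+z^5$ | $\Phi_4\,(t+1)(t^3-1)$ |

*Table 1: Special points on additive curves and the factors derived in Section 3.2. $\Phi_m$ is the $m$-th cyclotomic polynomial. The degree of $R_x$ is the contribution of the point to $\rho_I$.*

A standard model is *complete* if, on each additive curve, the number of full-hypermultiplet points of each kind equals the rank of the flavor symmetry rotating that representation. Unpaired half-hypermultiplets and branch points make up the rest of $\rho_I$. The Kodaira types and the numbers of points in a complete model are therefore fixed by the quiver and its matter content.

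These are the generic forms of Tate's algorithm, with branch points and half-hypermultiplets merged in pairs whenever the field theory has a mass for them. The list omits the $\frac12\mathbf{20}$ of $\mathfrak{su}_6$ and the spinors of $\mathfrak{so}_{13}$. Our results concern LSTs that admit a complete model.

### 2.3 T-duality

We use the geometric criterion of [1,3,5] with all mass parameters present. Two LSTs are T-dual if their complete models are connected by a sequence of

- birational maps over $D$, such as flops and changes of elliptic fibration, and
- deformations during which the resolved K3 family stays smooth over a fixed punctured disc.

Working over $D$ is no restriction, since every holomorphic function on the threefold is a function of $u$.

A birational map restricts to a birational map of general K3 fibers, which is an isomorphism. A deformation of the stated kind preserves the fiber bundle over a circle in $D$. Hence T-duality preserves the conjugacy class of $M$.

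## 3 Flavor polynomial matching

For each node let
$$G_I(t)=\frac{(t-1)^2}{\det(t-A_I)},$$
where $A_I\in SL(2,\mathbb Z)$ is its Kodaira monodromy. The denominator is $(t-1)^2$ for $I_n$ and $(t+1)^2$ for $I_n^*$. It is $\Phi_3$ for $IV,IV^*$, $\Phi_4$ for $III,III^*$, and $\Phi_6$ for $II,II^*$.

We define the flavor polynomial by
$$P(t)=\prod_I p_I(t^{l_I}),\qquad 
p_I(t)=\begin{cases}(t-1)^{\rho_I}& C_I\text{ multiplicative},\\[2pt] G_I(t)^{2-\nu_I}\prod_{x\in C_I}R_x(t)& C_I\text{ additive}.\end{cases} \tag{3.1}$$
Our main result is that, in every standard model,
$$\boxed{\,P(t)=\det\big(t-M\,\big|\,H^*(S_u,\mathbb Q)\big)\,}. \tag{3.2}$$
In particular $P$ is a polynomial of degree 24. By Section 2.3, it is a T-duality invariant. We derive (3.2) in the next two subsections.

### 3.1 Localization on the base

Let $\pi$ be the elliptic fibration over $B\setminus B_0$. For $x\in B_0$, let $F_x$ be the Milnor fiber of $u$ at $x$, and set
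$$Z_x(t)=\prod_k\det\big(t-M\,\big|\,H^k(\pi^{-1}F_x)\big)^{(-1)^k}.$$
The cohomology of $S_u$ is that of $B_0$ with coefficients in the nearby cycles of $R\pi_*\mathbb Q$, and alternating determinants are multiplicative over strata. This gives A'Campo's formula with constructible coefficients [11,12]: if $Z_x$ is constant on each stratum $T$ of $B_0$, then
$$\det\big(t-M\,\big|\,H^*(S_u)\big)=\prod_T Z_T(t)^{\chi(T)} . \tag{3.3}$$
No odd cohomology appears on the left because $S_u$ is a K3 surface.

**Intersections $C_I\cap C_J$.** Here $F_x$ is a union of annuli over which $\pi$ is smooth. The cohomology of a local system on an annulus is the kernel and cokernel of $A-1$, where $A$ is its holonomy. The monodromy commutes with $A$, so it has the same characteristic polynomial on both. Hence $Z_x=1$.

**Other points of $C_I$.** Here $u=z^{l_I}$, so $F_x$ consists of $l_I$ discs that are permuted cyclically. Thus $Z_x(t)=\zeta_x(t^{l_I})$, where $\zeta_x$ is computed on the single disc $z=\epsilon$.

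At a general point the preimage of this disc retracts to a smooth elliptic curve, so $\zeta_x=G_I$. At a special point we write $\zeta_x=G_IR_x$. The curve $C_I$ with its intersections removed has Euler characteristic $2-\nu_I$, so (3.3) becomes
$$\prod_I\Big[G_I^{2-\nu_I}\prod_{x\in C_I}R_x\Big](t^{l_I}).$$
It remains to verify Table 1, and to show that each $R_x$ on a multiplicative curve is a power of $t-1$. The exponents then add up to $\rho_I$, because $\deg R_x$ is the Euler characteristic of the preimage of the disc, which counts the zeros of the discriminant in it.

### 3.2 Local factors

**Transverse components (a).** The preimage of the disc retracts to a Kodaira fiber. The monodromy is trivial on its $H^0$ and $H^2$. Its $H^1$ injects into that of a smooth fiber, where $A_I$ is unipotent. So $\zeta_x$ is a power of $t-1$.

**Branch points and vectors of $I_n^*$.** By the exact sequence of a pair, $R_x$ is the characteristic polynomial on the homology relative to a smooth fiber. This space has one thimble for each nodal fiber in the disc.

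All these fibers have the same vanishing cycle, and $A_I$ reverses it. A branch point has one thimble, so $R_x=t+1$. A vector has two, at $w=\pm\sqrt{-z}$. They are exchanged with a sign, so $R_x=t^2-1$.

**Points with two nodal fibers.** These are the O7 point (b), the $\frac12\mathbf{32}$, and the branch point of $IV^*$. Around the boundary of the disc, the $SL(2,\mathbb Z)$ monodromy is minus a unipotent matrix in the first two cases and has order six in the third.

It fixes no vector, so the preimage of the disc has $H^1=0$. Since its Euler characteristic is 2, its $H^2$ is one-dimensional and restricts isomorphically to the fiber. Hence $\zeta_x=(t-1)^2$. Dividing by $G_I$ gives the stated factors.

**Weighted homogeneous points.** For the points in Table 2, substitute
$$x=z^aX,\qquad w=z^bW,\qquad y=z^{3a/2}Y .$$
As $z\to0$ the surface tends to a smooth elliptic surface over the $W$-plane. Its nodal fibers account for all zeros of the discriminant in the Milnor disc. Terms of higher weight therefore do not affect the monodromy, which is the finite order symmetry
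$$g(X,W,Y)=(e^{2\pi ia}X,\;e^{2\pi ib}W,\;e^{3\pi ia}Y).$$

Write $\zeta_x=\prod_d(t^d-1)^{c_d}$. The Lefschetz numbers $L_j=\chi(\mathrm{Fix}\,g^j)$ determine the exponents through $L_j=\sum_{d|j}d\,c_d$. They are found as follows.

- If $g^j$ moves $W$, its fixed points lie in the smooth fiber $W=0$. An automorphism of order $2,3,4,6$ has $4,3,2,1$ fixed points there.
- If $g^j=1$, then $L_j$ is the number of nodal fibers.
- The only other case is $g^3$ for the $\frac12\mathbf{56}$. It fixes the zero section and the curve $Y=0$, $W=-(X^3+1)/X$, so $L_3=1+0$.

| Point | $(a,b)$ | Limit | $L_j$ for $j$ dividing the order of $g$ | $\zeta_x$ |
|---|---|---|---|---|
| (c), $n=3$ | $(\frac23,\frac13)$ | $Y^2+WXY+Y=X^3$ | $3,3$ | $(t-1)^3$ |
| (c), $n=4$ | $(1,\frac12)$ | $Y^2=X^3+(W^2+1)X^2+X$ | $4,4$ | $(t-1)^4$ |
| $\mathbf{16}$ | $(\frac43,\frac13)$ | $Y^2=X^3+WX^2+1$ | $3,3$ | $(t-1)^3$ |
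| $\mathbf{32}$ | $(\frac32,\frac14)$ | $Y^2=X^3+W^2X^2+X$ | $2,4,4$ | $(t-1)^2(t^2-1)$ |
| $\mathbf{26},\mathbf{27}$ | $(\frac32,\frac14)$ | $Y^2=X^3+X+W^2$ | $2,4,4$ | $(t-1)^2(t^2-1)$ |
| $\frac12\mathbf{56}$ | $(\frac53,\frac13)$ | $Y^2=X^3+WX+1$ | $1,3,1,3$ | $(t-1)(t^2-1)$ |
| $\mathbf{56}$ | $(\frac53,\frac16)$ | $Y^2=X^3+W^2X+1$ | $1,3,4,6$ | $(t-1)(t^2-1)(t^3-1)$ |

*Table 2: Weighted homogeneous points. Division by $G_I$ gives the remaining entries of Table 1.*

**Points (c) with $n\geq5$.** In the Tate form $b_2=w^2+z+\dots$. With weights $(1,2)$ for $(w,z)$, the leading term of the discriminant is $z^nb_2^2$. We blow up the base twice to separate $b_2=0$ from $C_I$, which does not change the family over $u\neq0$.

The first exceptional curve has multiplicity one, one neighbor, and a fiber of type $I^*_{n-4}$. The second has multiplicity two and is multiplicative. The residual discriminant meets only the second curve, at $b_2=0$. There the disc contains two nodal fibers and its boundary monodromy fixes no vector, so the argument for the O7 point applies. Applying (3.3) to the exceptional curves gives
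$$\zeta_x=\Big(\frac{t-1}{t+1}\Big)^2(t^2-1)^2=(t-1)^4 .$$
This completes the derivation of (3.2).

### 3.3 Flavor rank and ABJ anomalies

If every node is multiplicative with $l_I=1$, then $P=(t-1)^{24}$. This includes the A-type theories treated in [5, §3.2]. We exclude this case for the rest of the section.

The boundary of the resolved threefold is the mapping torus of $M$. Its second Betti number is $\dim H^2(S_u)^M$, and it counts the mass parameters of the 5D theory. Two of these are the radius and the string tension, so
$$\mathrm{rk}(G_F)=\dim H^2(S_u)^M-2 .$$
Since $H^0$ and $H^4$ contribute $(t-1)^2$ to $P$, equation (1.1) follows once we show that $M$ has no nontrivial Jordan block with eigenvalue one.

Let $\Omega$ be the holomorphic three-form. By the nilpotent orbit theorem [15,16],
$$\int_{S_u}|\Omega/du|^2\asymp|u|^{2\alpha-2}\,\big|\log|u|\big|^k,\qquad k\geq0,$$
where $e^{\pm2\pi i\alpha}$ is the monodromy eigenvalue on the line $F^2$ of the limiting Hodge structure. Thus $|u|^{-2\gamma}|\Omega|^2$ is integrable exactly when $\gamma<\alpha$.

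A model without $(4,6)$ points has canonical singularities, so $|\Omega|^2$ is integrable and $\alpha>0$. Near a general point of $C_I$, integration over the elliptic fiber gives $|z|^{2c_I-2}$ up to logarithms. Here $c_I=1$ for $I_n$, $c_I=\frac12$ for $I_n^*$, and $c_I=1-\delta_I/12$ otherwise. Hence
$$0<\alpha\leq\min_I c_I/l_I<1 .$$

The generalized eigenspace of the eigenvalue one therefore has $F^2=0$. The symmetries $h^{p,q}=h^{q,p}=h^{2-q,2-p}$ force it to be of type $(1,1)$. The logarithm of the monodromy lowers the weight, so it vanishes on this space. This proves (1.1).

We now compare with the field theory count. At $t=1$, each additive $G_I$ has a double zero, each full hypermultiplet in Table 1 has a simple zero, and the other entries do not vanish.

Let $f_I$ be the number of full hypermultiplet points on an additive node. Let $K$ run over the connected clusters of multiplicative nodes, and let $e_K$ count the edges from $K$ to additive nodes. The quiver is a tree, so $\sum_I(2-\nu_I)=2$ and $\sum_{I\in K}(2-\nu_I)=2-e_K$. Equation (1.1) becomes
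$$\mathrm{rk}(G_F)=\sum_{I\text{ additive}}f_I+\sum_K\Big(\sum_{I\in K}\rho_I+2e_K-4\Big). \tag{3.4}$$
In a complete model, the first sum is the flavor rank on the additive nodes. The second sum reproduces the rules of [5,6] in their two basic situations.

- Suppose $K$ has one $\mathfrak{sp}_k$ node with $k\geq1$, and otherwise $\mathfrak{su}_n$ nodes with $n\geq3$. Each unitary node carries a flavor algebra $\mathfrak u_{\rho_I}$. The $|K|-1$ bifundamental $\mathfrak u_1$ factors are offset by the $|K|-1$ ABJ conditions. The symplectic node has $2-e_K$ O7 points, which leaves $\rho_I+2e_K-4$ full flavors.
- Suppose $K$ is an E-string of type $I_0$. Its term is $8-\sum_{J}(\delta_J-2)$, summed over its neighbors. This is the rank left in $\mathfrak e_8$ by their Kodaira singularities, for example 4 next to $\mathfrak g_2$ and 2 next to $\mathfrak f_4$.

Formula (3.4) needs no separate analysis of commutants or charge matrices, and it covers $\mathfrak{su}_1$ and $\mathfrak{su}_2$ nodes as well.

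## 4 Holonomies and freezing fluxes

### 4.1 Spin(32)/$\mathbb Z_2$ instantons

Let $\Gamma\subset SU(2)$ be of type $D$ or $E$. Take a holonomy $\lambda=\bigoplus_iw_i\mathcal R_i$ with vector structure, where $\mathcal R_i$ is irreducible of dimension $d_i$. For large enough instanton number, the theory is the following quiver on the McKay graph [8], which we call a BI quiver.

| $\mathcal R_i$ | Gauge algebra | $n_i$ | $l_i$ | Flavor algebra |
|---|---|---|---|---|
| real | $\mathfrak{sp}_{k_i}$ | 1 | $d_i$ | $\mathfrak{so}_{w_i}$ |
| pseudo-real | $\mathfrak{so}_{V_i}$ | 4 | $d_i/2$ | $\mathfrak{sp}_{w_i/2}$ |
| complex pair | $\mathfrak{su}_{V_i}$ | 2 | $d_i$ | $\mathfrak u_{w_i}$ |

Let $r_d$ be the total rank of the flavor factors with $d_i=d$. The orthogonal nodes, linked through symplectic ones, form a chain. Those with odd $V_i$ split into maximal segments. Each segment has two ends, which coincide if it has only one node. We claim that
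$$P(t)=(t-1)^4\,\Theta_\Gamma(t)^2\prod_d(t^d-1)^{r_d}\prod_{\text{ends }j}\big(t^{d_j/2}+1\big), \tag{4.1}$$
where $\Theta_\Gamma=(t+1)^2,\Phi_3,\Phi_4,\Phi_6$ for types $D,E_6,E_7,E_8$.

To derive this, we insert anomaly cancellation into (2.1), using $\delta=\lceil V/2\rceil+2$ for $\mathfrak{so}_V$.

- A unitary node has $\rho_i=w_i$.
- A symplectic node has $w_i=4k_i+16-\sum_{\mathfrak{so}}V_j-2\sum_{\mathfrak{su}}V_j$, with sums over its neighbors. If $e_i$ of these are orthogonal, then $\rho_i=\lfloor w_i/2\rfloor+4-2e_i$.
- An orthogonal node has $w_i/2=V_i-8-\sum k_j$, and hence $\rho_i=w_i+b_i$. Here $b_i=0$ for even $V_i$. For odd $V_i$, it is 2 minus the number of adjacent curves of type $I_{2k+1}$. So the node carries $w_i/2$ vectors and one branch point for each segment end located at it.

These terms give the last two products in (4.1). With $G=(t-1)^2/(t+1)^2$, what remains is
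$$\prod_{\rm real}(t^{d_i}-1)^{4-2e_i}\prod_{\text{pseudo-real}}G(t^{d_i/2})^{2-\nu_i}.$$
Only leaves, branching nodes and neighbors of complex pairs contribute, and we find
$$\begin{aligned}
D_{2k}:&\ \ (t-1)^8\,G(t)^{-2}, & D_{2k+1}:&\ \ (t-1)^4(t^2-1)^2\,G(t)^{-1},\\
E_6:&\ \ (t-1)^2(t^3-1)^2, & E_7:&\ \ (t-1)^4(t^2-1)^2\,G(t^2)^{-1},\\
E_8:&\ \ (t-1)^2(t^3-1)^2\,G(t)\,G(t^3)^{-1}.
\end{aligned}$$
Each expression equals $(t-1)^4\Theta_\Gamma^2$, which proves (4.1).

### 4.2 Graded flavor rank matching

Suppose all real constituents of $\lambda$ have even multiplicity. Then all orthogonal $V_i$ are even, as one sees by following the parities from the trivial representation. The last product in (4.1) is empty, and the polynomials $t^d-1$ are multiplicatively independent.

It follows that **two such theories on the same singularity can be T-dual only if every $r_d$ agrees.** The matching in [5] concerns only the sum $\sum_dr_d$. Given $\sum_dd\,r_d=16$, we obtain 2, 3 and 5 independent conditions on $\mathfrak e_6$, $\mathfrak e_7$ and $\mathfrak e_8$.

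To see that these go beyond the invariants listed in [7], consider for $s=0,1$ the quivers
$$\overset{\mathfrak{sp}_N}{1}\ \ \overset{\mathfrak{so}_{4N+16}}{4}\ \ \overset{\mathfrak{sp}_{3N+8}}{1}\ \ \overset{\mathfrak{so}_{8N+30+2s}}{4}\ \ \overset{\mathfrak{sp}_{5N+14}}{1}\ \ \overset{\mathfrak{so}_{12N+40}}{4}\ \ \overset{\mathfrak{sp}_{4N+12-s}}{1}\ \ \overset{\mathfrak{so}_{4N+20}}{4},$$
with a further $(-1)$-curve carrying $\mathfrak{sp}_{3N+6}$ attached to $\mathfrak{so}_{12N+40}$. Both have
$$\dim(\mathrm{CB})=30N+101,\qquad \kappa_R=120N+378,\qquad\kappa_P=2,\qquad \mathrm{rk}(G_F)=4 .$$
Anomaly cancellation gives $(r_3,r_4,r_5)=(1,2,1)$ for $s=0$, and $(r_2,r_4,r_6)=(1,2,1)$ for $s=1$. Only the first polynomial contains $\Phi_5$, so the two theories are not T-dual.

### 4.3 Freezing fluxes

Following [5, §4], take at least two $\mathfrak e_8$ nodes joined by conformal matter. At each end attach a conformal matter chain that is cut at a flux with denominator $q$ [17], where $q=1$ means no freezing. The outermost $(-12)$-curve then needs $q$ additional empty $(-1)$-curves.

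| $q$ | Chain | $l_I$ | Product of node factors |
|---|---|---|---|
| 1 | $[\mathfrak e_8]\,1\,2\,\overset{\mathfrak{su}_2}2\,\overset{\mathfrak g_2}3\,1\,\overset{\mathfrak f_4}5\,1\,\overset{\mathfrak g_2}3\,\overset{\mathfrak{su}_2}2\,2\,1$ | $1,1,1,1,2,1,3,2,3,4,5$ | $(t-1)^{10}$ |
| 2 | $[\mathfrak f_4]\,1\,\overset{\mathfrak g_2}3\,\overset{\mathfrak{su}_2}2\,2\,1$ | $1,1,2,3,4$ | $(t-1)^6(t+1)^2$ |
| 3 | $[\mathfrak g_2]\,\overset{\mathfrak{su}_2}2\,2\,1$ | $1,2,3$ | $(t-1)^3(t^3-1)$ |
| 4 | $[\mathfrak{su}_2]\,2\,1$ | $1,2$ | $(t-1)^2(t^2-1)$ |

The last column follows from (2.1) and (3.1). The interior conformal matter has $\rho_I=0$ and $\nu_I=2$ throughout, so it contributes 1. The outermost $\mathfrak e_8$ node has $\nu=q+2$ and gives $\Phi_6^q/(t-1)^{2q}$. Each of its $q$ extra curves gives $(t-1)^2$. Hence $P=T_{q_1}T_{q_2}$, with
$$T_1=\Phi_1^{10}\Phi_6,\qquad T_2=\Phi_1^6\Phi_2^2\Phi_6^2,\qquad T_3=\Phi_1^4\Phi_3\Phi_6^3,\qquad T_4=\Phi_1^3\Phi_2\Phi_6^4 . \tag{4.2}$$
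Every T-dual must reproduce these factors. This is the sense in which freezing flux is conserved, and it has two consequences.

**Half a unit of flux forces odd multiplicities.** Take $(q_1,q_2)=(1,2)$. In (4.1), the factor $\Phi_6$ can occur only for $E_8$, so a BI dual must satisfy
$$\prod_d(t^d-1)^{r_d}\prod_{\rm ends}(t^{d_j/2}+1)=\Phi_1^{12}\Phi_2^2\Phi_6 .$$
There is no $\Phi_3$ on the right, so $\Phi_6$ comes from a segment end with $d_j=6$. The other end must have $d_j=2$, and the remaining factor gives $r_1=12$.

There are two nodes with $d_j=2$. They give
$$\lambda=25\cdot\mathbf 1\oplus\mathbf 3'\oplus\mathbf 4\qquad\text{or}\qquad\lambda=24\cdot\mathbf 1\oplus\mathbf 3'\oplus\mathbf 5,$$
where $\mathbf 3'$ labels the short branch of the McKay graph and $\mathbf 4$ is real. The first is the $\mathfrak{so}_{25}$ dual found in [5].

**Denominators 3 and 4 exclude all BI duals.** The factors $t^6-1$ and $t^3+1$ both contain $\Phi_2$ along with $\Phi_6$. So in (4.1) the exponent of $\Phi_6$ exceeds that of $\Phi_2$ by at most 2.

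For $T_1,\dots,T_4$ this excess is $1,0,3,3$. If $q_1\geq3$ or $q_2\geq3$, the total excess is at least 3. Such a theory is therefore not T-dual to a BI quiver on any $D$ or $E$ singularity, for any number of five-branes. A-type duals are excluded as well, since $P\neq(t-1)^{24}$. The simplest example is the family with flavor algebra $\mathfrak e_8\times\mathfrak g_2$.

Being non-simply laced is not itself an invariant. In Appendix A, a theory with flavor algebra $\mathfrak{so}_{12}^2\times\mathfrak{sp}_1^2$ has the same polynomial as its dual with $\mathfrak{so}_8\times\mathfrak{so}_{16}\times\mathfrak{sp}_2$.

## 5 Exotic models

In [5, §5.2] there is a dual pair whose $\mathrm{Spin}(32)/\mathbb Z_2$ member has an unexpected $\mathfrak e_7$ gauge algebra. Every node of both quivers has $\rho_I=0$ and factor 1, except for the following.

In the theory with flavor $\mathfrak e_8\times\mathfrak{so}_{15}$, the two end curves have $\rho=10$ and $\rho=9$, with $l=1$. There is one branch point on $\mathfrak{so}_{13}$, with $l=1$, and one on the last $\mathfrak g_2$, with $l=4$.

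In the theory with flavor $\mathfrak{so}_7\times\mathfrak{so}_{24}$, the end curves have $\rho=4$ and $\rho=14$, with $l=1$. The empty curve with $l=2$ has $\rho=1$, and there is one branch point on $\mathfrak{so}_7$, with $l=4$.

The two products agree:
$$(t-1)^{19}(t+1)(t^4+1)=(t-1)^{18}(t^2-1)(t^4+1)=\Phi_1^{19}\Phi_2\Phi_8 .$$
Equation (1.1) returns the flavor rank 15. All zeros other than $t=1$ are simple, so by Section 3.3 the monodromy has finite order 8.

No polynomial of the form (4.1) contains $\Phi_8$. This pair therefore has no BI frame at all, so the $\mathfrak e_7$ cannot be removed by passing to one.

## 6 Conclusions and Outlook

We have refined the flavor rank of heterotic LSTs to a polynomial that is computed node by node and preserved by T-duality. It gives a closed formula for the rank, splits the rank into separately conserved parts for even holonomies, and determines what freezing fluxes become in a dual frame.

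The derivation uses complete models. We have not shown that every LST has one. Nor have we shown that a duality found on a threefold with fewer mass parameters always extends to complete models. The matches in Sections 4.3 and 5 and in Appendix A are computed from the quivers alone, and so test the result independently of this assumption.

Equality of polynomials is only a necessary condition. It gives nothing new on A-type singularities, and for BI quivers of type $D$ it reduces to the flavor rank. It would be interesting to extend (3.1) to twisted compactifications [18] and to backgrounds with $O7^+$ planes.

## A T-dual quivers and their polynomials

We evaluate (3.1) on the remaining $D$- and $E$-type dual pairs worked out in the main text of [5]. Each $E_8\times E_8$ quiver has two equal ends, and its interior contributes 1. Thus $P=T^2$, where $T$ is the product over one end. The last column is read off from the dual quivers.

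| Singularity | End of the $E_8\times E_8$ quiver | $T$ | $P$ | BI duals |
|---|---|---|---|---|
| $\mathfrak{so}_8$ | $1\,\overset{\mathfrak{su}_2}2\,\overset{\mathfrak{so}_7}3$ | $(t-1)^9(t^2-1)(t+1)$ | $\Phi_1^{20}\Phi_2^4$ | $r_1=16$ |
| $\mathfrak{so}_8$ | $\overset{\mathfrak{sp}_1}1\,\overset{\mathfrak g_2}3$ | $(t-1)^8(t+1)^4$ | $\Phi_1^{16}\Phi_2^8$ | $r_1=8,\ r_2=4$ |
| $\mathfrak{so}_{16}$ | $\overset{\mathfrak{sp}_3}1\,\overset{\mathfrak{so}_{16}}4$ and an empty $(-1)$-curve | $(t-1)^{10}G^{-1}(t^2-1)$ | $\Phi_1^{18}\Phi_2^6$ | $r_1=12,\ r_2=2$ |
| $\mathfrak e_6$ | $\overset{\mathfrak{sp}_1}1\,\overset{\mathfrak{so}_7}3\,\overset{\mathfrak{su}_2}2\,1$ | $(t-1)^8(t+1)(t^3-1)$ | $\Phi_1^{18}\Phi_2^2\Phi_3^2$ | $r_1=12,\ r_2=2$ (both duals) |
| $\mathfrak e_7$ | $\overset{\mathfrak{sp}_2}1\,\overset{\mathfrak{so}_{11}}4\,\overset{\mathfrak{sp}_1}1\,\overset{\mathfrak{so}_7}3\,\overset{\mathfrak{su}_2}2\,1$ | $(t-1)^8(t+1)^2(t^2+1)$ | $\Phi_1^{16}\Phi_2^4\Phi_4^2$ | $r_1=8,\ r_2=4$ |

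In every row, (4.1) reproduces $P$.

The first and third rows each have a further dual with only multiplicative nodes. For these, (3.1) gives $(t-1)^{16}(t^2-1)^4$ and $(t-1)^{12}(t^2-1)^6$, again in agreement. The $\mathfrak{so}_{16}\times\mathfrak{so}_{16}$ family of [5, §5.3] has $P=\Phi_1^{20}\Phi_2^4$ in both frames.
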